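\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\spr}{spr}

\begin{document}

\title[Equivalence of heat kernels]{Necessary and sufficient conditions for the equivalence of heat kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

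\begin{abstract}
Let $P$ be a symmetric subcritical elliptic operator on a noncompact manifold, with principal eigenvalue $0$, and let $\kappa(t)$ be its heat kernel at one point of the diagonal. We prove that the heat kernel is stable, up to multiplicative constants, under weak compactly supported perturbations if and only if $\kappa*\kappa\le C\kappa$. It is stable under all subcritical compactly supported perturbations, drifts included, if and only if an explicit number $\beta$ determined by $\kappa$ vanishes. We also find the exact interval of coupling constants for which equivalence holds. The doubling condition of Ganguly and Pinchover implies $\beta=0$, and so does stretched exponential decay. In general, the equivalence conjecture of Fraas, Krej\v{c}i\v{r}\'{\i}k and Pinchover is false, even for the Laplacian on a manifold of bounded geometry. Both criteria extend to a large class of nonsymmetric operators, and to small perturbations.

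\medskip
\noindent 2020 \emph{Mathematics Subject Classification.} Primary 35K08; Secondary 35B09, 47D08, 58J35.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a second-order linear elliptic operator with real coefficients on a connected noncompact manifold $M$ of dimension $N$. We write $k_P(x,y,t)$ for its minimal heat kernel, and $\lambda_0(P)$ for the supremum of those $\lambda$ for which $(P-\lambda)u=0$ has a positive solution in $M$. The operator is \emph{subcritical} if $G_P(x,y):=\int_0^\infty k_P(x,y,t)\dd t$ is finite for $x\ne y$. Two positive functions are \emph{equivalent}, $f\asymp g$, if their ratio lies between two positive constants. For heat kernels this refers to all of $M\times M\times(0,\infty)$, unless another set is named.

This paper concerns the following conjecture of Fraas, Krej\v{c}i\v{r}\'{\i}k and Pinchover.

\begin{conjecture}[{\cite[Conjecture 3]{FKP}, \cite[Conjecture 1.1]{GP}}]\label{conj}
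If two subcritical operators $P$ and $Q$ have the same principal part, agree off a compact set, and satisfy $\lambda_0(P)=\lambda_0(Q)$, then $k_P\asymp k_Q$.
\end{conjecture}

Since $k_{P-\lambda}=\e^{\lambda t}k_P$, we normalize $\lambda_0(P)=0$ and impose subcriticality after this normalization.

To our knowledge, the best general result is due to Ganguly and Pinchover \cite[Theorems 2.5 and 2.6]{GP}. They assume that $P$ is symmetric and that, for large $t$,
\begin{equation}\label{doubling}
k_P(x_0,x_0,t/2)\le Ck_P(x_0,x_0,t).
\end{equation}
For a compactly supported potential $V$, or more generally a small perturbation, they prove that $k_{P-\eps V}\asymp k_P$ when $|\eps|$ is small. They obtain $k_{P-V}\asymp k_P$ when $P-V$ is subcritical and also satisfies \eqref{doubling}. They ask whether \eqref{doubling} can be dropped, and whether the conjecture holds without symmetry \cite[Subsection 7.3]{GP}.

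Sharp results for the Euclidean Laplacian are in \cite{BDS,Z}. The stability of heat kernel bounds of a prescribed form, which is a different question, is studied in \cite{Dev,KKK}, among other papers.

We attach to the function $t\mapsto k_P(x_0,x_0,t)$ a number $\beta\in[0,\infty]$ and prove the following alternative.
\begin{itemize}
\item If $\beta=0$, then Conjecture~\ref{conj} holds for $P$.
\item If $0<\beta<\infty$, then weak perturbations preserve the heat kernel up to equivalence, but some subcritical perturbations do not.
\item If $\beta=\infty$, then no nonzero compactly supported potential of one sign preserves it.
\end{itemize}
This applies to every symmetric operator. It also applies to nonsymmetric operators under a mild condition, which holds for all uniformly elliptic operators with bounded coefficients on manifolds of bounded geometry. All three cases occur, so both questions of \cite{GP} have negative answers. In the positive direction, \eqref{doubling} gives $\beta=0$ for symmetric $P$. Thus nothing but subcriticality has to be assumed about the perturbed operator, which need not even be symmetric.

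Our conditions have close relatives in the theory of heavy-tailed distributions: subexponential densities \cite{CNW,AFK} and O-subexponential distributions \cite{Kl,SW}. The idea of controlling a renewal series through the growth of convolution powers comes from that theory. The reduction to compact sets by the maximum principle, and the use of log-convexity in the coupling constant, come from \cite{GP,FKP}. To reach all subcritical perturbations, we replace the $3k$-inequality of \cite{GP} by a supersolution defined for all $t\in\R$. Our first counterexample is built by successive remote modifications, as are the counterexamples of Kozma \cite{Ko} and Li \cite{Li} to Davies' ratio limit conjecture.

Section~\ref{sec-set} contains the statements and Section~\ref{sec-prep} the tools. Sections~\ref{sec-A}--\ref{sec-E} contain the proofs. Section~\ref{sec-end} discusses nonsymmetric operators, a second conjecture from \cite{FKP}, and what is left open.

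\section{The setting and the main results}\label{sec-set}

Fix $p>\max\{N/2,1\}$ and a measure $\dd x$ on $M$ with a positive, locally H\"older density. We consider operators
\[
Pu=-\diver(A\nabla u+u\tilde b)+b\cdot\nabla u+cu,
\]
where $A$ is symmetric, positive definite and locally H\"older, and $|b|^2$, $|\tilde b|^2$, $c$ belong to $L^p_{\rm loc}$. We call $P$ \emph{symmetric} if $b=\tilde b$, and \emph{smooth} if the coefficients and the density are $C^\infty$. Smooth operators in nondivergence form are included. The kernel $k_P$ is the increasing limit of the Dirichlet kernels $k_P^{M_j}$ along a smooth exhaustion $\{M_j\}$. We denote by $\e^{-tP}$ the integral operator with kernel $k_P(\cdot,\cdot,t)$.

We use the standard local theory freely \cite{Ar}: the maximum principle, interior estimates, and the parabolic Harnack inequality for $P$ and $P^\star$. We also recall three facts. First, if $u\geq0$ is continuous on $M\times[0,\infty)$ and $(\partial_t+P)u\ge f\ge0$, then
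\begin{equation}\label{minimal}
u(\cdot,t)\ge \e^{-tP}u(\cdot,0)+\int_0^t\e^{-(t-s)P}f(\cdot,s)\dd s .
\end{equation}
Second, if $F$ is supported in a compact set $K$, then
\begin{equation}\label{smoothing}
\|\e^{-sP}F\|_{C(K)}\le C_Ks^{-N/(2p)}\|F\|_p\qquad(0<s\le1).
\end{equation}
Third, by \cite[Remark 4]{FKP},
\begin{equation}\label{rate}
\lim_{t\to\infty}t^{-1}\log k_P(x,y,t)=-\lambda_0(P).
\end{equation}

Fix $x_0\in M$ and put
\[
\kappa(t):=k_P(x_0,x_0,\max\{t,1\})\quad(t\ge0),\qquad \kappa(t):=0\quad(t<0).
\]
Our \emph{standing assumption} is that $P$ is subcritical, that $\lambda_0(P)=0$, and that for every $\eta>0$ there is $C_\eta$ with
\begin{equation}\label{H}
\kappa(t+s)\le C_\eta\e^{\eta s}\kappa(t)\qquad(s,t\ge0).\tag{H}
\end{equation}
Condition \eqref{H} is automatic for symmetric $P$, because $\kappa$ is then nonincreasing on $[0,\infty)$. It also holds for the quasi-monotone kernels of \cite[Subsection 7.1]{GP}, and in bounded geometry (Proposition~\ref{prop-H}).

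For a potential $V$ and $0<T\le\infty$, let
\[
\cN(V,T):=\sup_{x,y\in M,\ 0<t<T}\ \int_0^t\!\!\int_M\frac{k_P(x,z,t-s)|V(z)|k_P(z,y,s)}{k_P(x,y,t)}\dd z\dd s .
\]

\begin{definition}
A potential $V\in L^p(M)$ with compact support is \emph{admissible} if $\cN(V,T)\to0$ as $T\to0$. An operator $Q$ is a \emph{local perturbation} of $P$ if one of the following holds:
\begin{itemize}
\item[(I)] $P$ and $Q$ are smooth, have the same principal part, and agree off a compact set;
\item[(II)] $Q=P-V$ with $V$ admissible.
\end{itemize}
\end{definition}

A compactly supported $V\in L^p$ is admissible whenever $P$ is smooth or $V$ is bounded (Proposition~\ref{prop-short}). So all the potentials of \cite[Theorem 2.5]{GP} are admissible. Our first result identifies the exact substitute for \eqref{doubling} in that theorem.

\begin{theorem}\label{thmA}
Under the standing assumption, the following are equivalent.
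\begin{enumerate}
\item There is a constant $C$ such that
\begin{equation}\label{OS}
\kappa*\kappa\le C\kappa .
\end{equation}
\item For every local perturbation $Q$ there is $\eps_0>0$ such that $k_{P+\eps(Q-P)}\asymp k_P$ for $|\eps|<\eps_0$.
\item $k_{P-V}\asymp k_P$ for some admissible $V\ne0$ of one sign.
\item $k_{P-V}\asymp k_P\asymp k_{P+V}$ for some admissible $V\neq0$.
\end{enumerate}
If they hold, then $k_P\le C_Qk_Q$ for every local perturbation $Q$.
\end{theorem}

\begin{definition}
If \eqref{OS} fails, set $\beta:=\infty$. Otherwise, for $\tau\ge1$ let $\kappa_\tau:=\kappa\one_{[\tau,\infty)}$, and set
\[
m_n(\tau):=\sup_{t\ge0}\frac{(\kappa_\tau^{*n}*\kappa)(t)}{\kappa(t)},\qquad
\beta_\tau:=\lim_{n\to\infty}m_n(\tau)^{1/n},\qquad \beta:=\lim_{\tau\to\infty}\beta_\tau .
\]
\end{definition}

The numbers $m_n(\tau)$ are submultiplicative in $n$ and nonincreasing in $\tau$. Hence both limits exist and are finite, and $m_n(\tau)\ge\beta^n$. Replacing $\kappa$ by an equivalent function changes $\beta$ by at most a constant factor.

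Let $V\ge0$ be admissible and nonzero, and let $K=\supp V$. On $C(K)$ consider the positive operators
\[
S(s)v:=\e^{-sP}(Vv)|_K .
\]
By \eqref{smoothing} and Lemma~\ref{lem-kappa} below, $\int_0^\infty S(s)\dd s$ is a norm limit of operators with continuous kernels, so it is compact. By the Krein--Rutman theorem its spectral radius, denoted $1/\eps_c$, has an eigenfunction $\psi>0$. The Neumann series for the Green function shows that $P-\eps V$ is subcritical exactly when $\eps<\eps_c$. Set
\[
a_-:=\liminf_{s\to\infty}\min_K\frac{S(s)\psi}{\kappa(s)\psi},\qquad
a_+:=\limsup_{s\to\infty}\max_K\frac{S(s)\psi}{\kappa(s)\psi}.
\]
Lemma~\ref{lem-kappa} gives $0<a_-\le a_+<\infty$. Finally, let
\[
E(V):=\{\eps\in\R\mid k_{P-\eps V}\asymp k_P\}.
\]

\begin{theorem}\label{thmB}
Let the standing assumption hold.
\begin{enumerate}
\item We have $k_Q\asymp k_P$ for every subcritical local perturbation $Q$ if and only if $\beta=0$.
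\item Let $V\ge0$ be admissible and nonzero. If $\beta=\infty$, then $E(V)=\{0\}$. If $\beta<\infty$, then $E(V)=(-\infty,\eps_*)$, where $\eps_*>0$ and
\begin{equation}\label{gap}
a_-\beta\le\frac1{\eps_*}-\frac1{\eps_c}\le a_+\beta .
\end{equation}
\end{enumerate}
\end{theorem}

In the symmetric case there are formulas for $\beta$ and $\eps_*$. We write $\spr$ for the spectral radius in $C(K)$.

\begin{theorem}\label{thmC}
Let $P$ be symmetric and subcritical, with $\lambda_0(P)=0$. Then
\begin{equation}\label{beta}
\beta=\lim_{\delta\to0}\ \limsup_{t\to\infty}\int_{1/\delta}^{\delta t}\frac{\kappa(s)\kappa(t-s)}{\kappa(t)}\dd s .
\end{equation}
If $V\ge0$ is admissible and nonzero, then $k_{P-V}\asymp k_P$ if and only if
\[
\Lambda(V):=\lim_{\delta\to0}\ \limsup_{t\to\infty}\ \spr\left(\int_0^{\delta t}\frac{\kappa(t-s)}{\kappa(t)}\,S(s)\dd s\right)<1 .
\]
In particular, $\eps_*=1/\Lambda(V)$ when $\beta<\infty$.
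\end{theorem}

When $\beta<\infty$, this also decides the case of an admissible $V=V_+-V_-$ that changes sign. Indeed, $k_{P+V_-}\asymp k_P$ by Theorem~\ref{thmB}, and Theorem~\ref{thmC} applies to $P+V_-$ and $V_+$.

\begin{corollary}\label{cor}
Under the standing assumption, each of the following implies $\beta=0$, and hence $k_Q\asymp k_P$ for every subcritical local perturbation $Q$.
\begin{enumerate}
\item $\kappa(s)\le C\kappa(t)$ for $t/2\le s\le t$. For symmetric $P$ this is \eqref{doubling}.
\item $P$ is symmetric and $\exp(-c_1t^\gamma)\le\kappa(t)\le\exp(-c_2t^\gamma)$ for large $t$, where $0<\gamma<1$ and $c_1\ge c_2>0$.
\end{enumerate}
\end{corollary}

The second case covers Grigor'yan's examples in \cite[Remark 2.9]{GP}, for which \eqref{doubling} fails. The next theorem disproves Conjecture~\ref{conj}.

\begin{theorem}\label{thmD}
In each of the following cases, $P$ is smooth, symmetric and subcritical, and $\lambda_0(P)=0$.
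\begin{enumerate}
\item There is an operator $P=-\Delta+W$ on $\R^N$, $N\ge1$, with $0\le W\le1$ and $\beta=\infty$. There is a complete metric $\mathfrak g$ of bounded geometry on $\R^N$, $N\ge2$, such that $P=-\Delta_{\mathfrak g}$ has $\beta=\infty$. In both cases, for every nonzero $0\le V\in C_c^\infty(\R^N)$, the operator $P+V$ is subcritical, $\lambda_0(P+V)=0$, and $k_{P+V}\not\asymp k_P$.
\item In every dimension there is a Schr\"odinger operator $P$ with $0<\beta<\infty$.
\item Let $\omega(t)\to\infty$ as $t\to\infty$. In every dimension there is a Schr\"odinger operator $P$ with $\beta=\infty$ and $\kappa(t/2)\le\omega(t)\kappa(t)$ for large $t$.
\end{enumerate}
\end{theorem}

By (3), the constant in \eqref{doubling} cannot be replaced by any function tending to infinity.

Finally, let $M_n^*:=M\setminus\overline{M_n}$. Following \cite[Definition 5.1]{GP}, call $V\in L^p_{\rm loc}$ a \emph{small perturbation} if
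\[
\lim_{n\to\infty}\ \sup_{x,y\in M_n^*,\ t>0}\int_0^t\!\!\int_{M_n^*}\frac{k_P(x,z,t-s)|V(z)|k_P(z,y,s)}{k_P(x,y,t)}\dd z\dd s=0 .
\]

\begin{theorem}\label{thmE}
Let the standing assumption hold, let $V$ be a small perturbation, and suppose that $P$ is smooth or $V$ is locally bounded.
\begin{enumerate}
\item If \eqref{OS} holds, there is $\eps_0>0$ such that $k_{P-\eps V}\asymp k_P$ for $|\eps|<\eps_0$, and for all $\eps<\eps_0$ if $V\ge0$.
\item If $\beta=0$, then $k_{P-V}\asymp k_P$ if and only if $P-V$ is subcritical.
\end{enumerate}
\end{theorem}

\section{Preparatory results}\label{sec-prep}

From now on, $c$ and $C$ denote positive constants that may change from line to line. In the symmetric case, part (1) of the next lemma is due to Davies \cite[Theorem 10]{Da}.

\begin{lemma}\label{lem-kappa}
Let the standing assumption hold.
\begin{enumerate}
\item For compact $K$ and $t_0>0$, we have $k_P(x,y,t)\asymp\kappa(t)$ on $K\times K\times[t_0,\infty)$.
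\item For every $\eta>0$, we have $\kappa(s)\le C_\eta\e^{\eta|t-s|}\kappa(t)$ for all $s,t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Harnack inequality in both variables gives $c\kappa(t-1)\le k_P(x,y,t)\le C\kappa(t+1)$ for $x,y\in K$ and $t\ge2$. Now use \eqref{H}. For $t_0\le t\le2$, use continuity and positivity.

(2) For $s\ge t$ this is \eqref{H}. For $s<t$, the semigroup identity and (1) give
\[
\kappa(s+1)\kappa(t-s+1)\le C\kappa(t+2)\le C\kappa(t).
\]
Here $\kappa(s+1)\geq c\kappa(s)$ by the Harnack inequality, and $\kappa(t-s+1)\ge c_\eta\e^{-\eta(t-s)}$ by \eqref{rate}.
\end{proof}

The next lemma holds for any $P$ with a finite heat kernel. Its proof follows \cite[Lemmas 4.3 and 5.4]{GP}.

\begin{lemma}\label{lem-loc}
Let $U$ be open with smooth compact boundary, and let $0<T\le\infty$. Each of the following inequalities holds on $M\times M\times(0,T)$ as soon as it holds on $U\times U\times(0,T)$.
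\begin{enumerate}
\item $k_Q\le Ck_P$, where $C\ge1$, $U\Subset M$, and $Q=P$ off a compact subset of $U$.
\item $\int_0^t\int_Mk_P(x,z,t-s)W(z)k_P(z,y,s)\dd z\dd s\le Ck_P(x,y,t)$, where $W\ge0$ and $\supp W\subset U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ be large and $D=M_j\setminus\overline U$.

(1) For $y\in U$, the function $k_Q^{M_j}(\cdot,y,\cdot)$ solves $(\partial_t+P)u=0$ in $D\times(0,T)$. It vanishes at $t=0$ and on $\partial M_j$, and it is at most $Ck_P$ on $\partial U$. By the maximum principle and continuity, $k_Q^{M_j}\le Ck_P$ whenever $y\in\overline U$. The adjoint equation gives the same whenever $x\in\overline U$.

For $y\in D$, the functions $k_Q^{M_j}-k_P^D$ and $C(k_P-k_P^D)$ are solutions in $D\times(0,T)$ with zero initial data. We have just shown that the first is at most the second on $\partial D$. Hence $k_Q^{M_j}\le Ck_P-(C-1)k_P^D$ in $D$. Let $j\to\infty$.

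(2) By monotone convergence, we may take $W$ bounded with compact support and replace $k_P$ by $k_P^{M_j}$ on the left. The left side then solves the homogeneous equation in $x\in D$, and the adjoint equation in $y\in D$, with zero data at $t=0$ and on $\partial M_j$. Apply the maximum principle first in $x$, for $y\in\overline U$, and then in $y$.
\end{proof}

\begin{proposition}\label{prop-short}
Let $P$ be subcritical.
\begin{enumerate}
\item A compactly supported $V\in L^p$ is admissible if $V$ is bounded or $P$ is smooth.
\item If $\cN(V,T)\le1/3$, where $0<T\le\infty$, then $\frac12k_P\le k_{P-V}\le\frac32k_P$ for $t<T$.
\item If $Q$ is a local perturbation and $T<\infty$, then $k_Q\asymp k_P$ on $M\times M\times(0,T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (2), the $n$th term of the Neumann series for $k_{P-V}$ is at most $3^{-n}k_P$ in absolute value; see \cite[Theorem 3.5]{GP}.

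Suppose now that $P$ is smooth. Let $d$ be the distance defined by its principal part, and put $\cE(x,y,t)=(4\pi t)^{-N/2}\e^{-d(x,y)^2/4t}$. We need the following form of the classical short time asymptotics \cite{Ka}. Each $z\in M$ is the center of a ball $U$, \emph{depending only on $d$}, such that every smooth operator $L$ with this principal part and a finite heat kernel satisfies
\begin{equation}\label{gauss}
k_L\asymp\cE\quad\text{on }U\times U\times(0,T_L)\text{ for some }T_L>0 .
\end{equation}
To check this, take a ball $B=B(z,R)$ compactly contained in a strongly convex ball, and let $U=B(z,R/10)$. Let $u_0(x,y)>0$ be the normalized solution of the first transport equation for $L$. Then $H=u_0\cE$ has initial value $\delta_y$, and $(\partial_t+L)H=(Lu_0)\cE=O(H)$ on $B$. Put
\[
\zeta=\frac{R^2-d(z,\cdot)^2}{6R},\qquad w=\exp(\Theta t-\zeta^2/t).
\]
Since $|\nabla\zeta|\le1/3$, we have $(\partial_t+L)w\ge(\Theta-C-C\zeta/t+\frac59\zeta^2/t^2)w$, which is nonnegative for large $\Theta$. On $\partial B$ we have $w\ge1$, while $H$ and $k_L$ are bounded on $\partial B\times U\times(0,1)$. For large $\Theta$, the maximum principle therefore gives
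\[
\e^{-\Theta t}H-Cw\le k_L\le\e^{\Theta t}H+Cw\qquad\text{on }B\times U\times(0,1).
\]
For $x,y\in U$ we have $\zeta(x)^2\ge R^2/49$ and $d(x,y)^2/4\le R^2/100$. So $w=o(\cE)$ as $t\to0$, and \eqref{gauss} follows.

(1) For bounded $V$, the semigroup identity gives $\cN(V,T)\le T\|V\|_\infty$. For smooth $P$ we argue as in \cite{BDS,GP}. By a partition of unity we may assume $\supp V\subset U$. Let $p'=p/(p-1)$, and note that $\cE(x,y,t)^{p'}=ct^{-(p'-1)N/2}\cE(x,y,t/p')$. H\"older's inequality, \eqref{gauss} and the semigroup identity give, for $x,y\in U$ and small $t$,
\[
\int_U k_P(x,z,t-s)|V(z)|k_P(z,y,s)\dd z\le C\|V\|_p\Big(\frac{s(t-s)}t\Big)^{-\frac N{2p}}k_P(x,y,t).
\]
Integrating in $s$ and using Lemma~\ref{lem-loc}(2), we get $\cN(V,T)\le CT^{1-N/(2p)}$ for small $T$.

(3) By the semigroup identity, one value of $T$ suffices. Case (II) thus follows from (2). In case (I), use a partition of unity to pass from $P$ to $Q$ in finitely many steps, each of which changes the operator only on a compact subset of one of the balls $U$. Every intermediate operator $L$ has a finite heat kernel, since $Lu\ge-Cu$ for a positive solution $u$ of $Pu=0$. At each step, apply \eqref{gauss} to both operators and Lemma~\ref{lem-loc}(1) in both directions.
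\end{proof}

\begin{lemma}\label{lem-red}
Let the standing assumption hold, and let $Q$ be a local perturbation. Suppose that $\e^{-tQ}f(x_1)\le C\kappa(t)$ for $t\ge1$, for one point $x_1$ and one continuous $f\ge0$, $f\neq0$. Then $k_Q\le Ck_P$.

In particular, this holds if $\partial_t+Q$ has a continuous supersolution $u\ge0$ on $M\times[0,\infty)$ with $u(\cdot,0)\ne0$ and $u(x_1,t)\le C\kappa(t)$.
\end{lemma}

\begin{proof}
Let $U$ be as in Lemma~\ref{lem-loc}(1). For $x,y\in U$ and $t\ge1$, the Harnack inequality and Lemma~\ref{lem-kappa} give
\[
k_Q(x,y,t)\le C\e^{-(t+1)Q}f(x_1)\le C\kappa(t)\le Ck_P(x,y,t).
\]
Proposition~\ref{prop-short}(3) covers $t<1$, and Lemma~\ref{lem-loc}(1) completes the proof. The last assertion follows from \eqref{minimal}.
\end{proof}

Our supersolutions are built from the following weights.

\begin{lemma}\label{lem-g}
Let the standing assumption and \eqref{OS} hold. Given $\tau\ge1$, $\rho>\beta_\tau$ and $\eta>0$, there is a bounded continuous $g:\R\to(0,\infty)$ such that $g\le C\kappa$ on $[0,\infty)$, and
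\[
\kappa_\tau*g\le\rho g,\qquad g(s)\le\e^{\eta|t-s|}g(t)\qquad(s,t\in\R).
\]
\end{lemma}

\begin{proof}
The function $g_0=\sum_{n\ge0}\rho^{-n}\kappa_\tau^{*n}*\kappa$ satisfies $\kappa\le g_0\le C\kappa$ and $\kappa_\tau*g_0\le\rho g_0$. Take $g=\e^{-\eta|\cdot|}*g_0$. It is bounded because $\kappa$ is integrable. The bound $g\le C\kappa$ follows from Lemma~\ref{lem-kappa}(2) with $\eta/2$.
\end{proof}

For $F\in L^p$ supported in a compact set $K$, define
\[
u_F(x,t):=\int_0^\infty g(t-s)\,\e^{-sP}F(x)\dd s .
\]
This is a locally uniform limit of Duhamel integrals started at time $-j$, so
\begin{equation}\label{uF}
(\partial_t+P)u_F=g(t)F(x)\qquad\text{in }M\times\R .
\end{equation}
Let $\|\cdot\|$ be the norm of $C(K)$; if $P$ and $F$ are smooth, it may also be the norm of $C^1(K)$. By \eqref{smoothing}, Lemma~\ref{lem-kappa} and interior estimates, $\|\e^{-sP}F\|$ is integrable on $(0,1)$ and is at most $C\kappa(s)$ for $s\ge1$. Splitting the integral at $s=\tau$, we obtain
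\begin{equation}\label{error}
\Big\|\frac{u_F(\cdot,t)}{g(t)}-G_PF\Big\|\le C_F\Big(\e^{\eta\tau}-1+\rho+\int_\tau^\infty\kappa\Big)\qquad(t\in\R),
\end{equation}
where $C_F$ does not depend on $\tau$, $\rho$, $\eta$.

\section{Proof of Theorem~\ref{thmA}}\label{sec-A}

Write a local perturbation as $Q=P+X\cdot\nabla-V$, with $X=0$ in case (II). Let $K$ be the closure of a smooth relatively compact domain that contains the supports of $X$ and $V$. Choose a nonzero $0\le\chi\in C_c^\infty(\operatorname{int}K)$ equal to $1$ on these supports. In case (I), put $f=\chi$ and use the norm of $C^1(K)$. In case (II), put $f=\chi+|V|$ and use the norm of $C(K)$. In both cases
\begin{equation}\label{domin}
|(Q-P)v|+|X|^2|v|\le C_0\|v\|f\qquad\text{in }M .
\end{equation}
Lengths are taken in the metric defined by the principal part.

\medskip
\textbf{Step 1: upper bounds from \eqref{OS}.} Put
\[
Q_\theta:=P+\theta(Q-P)+\tfrac14\theta(1-\theta)|X|^2\qquad(\theta\in\R),
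\]
so that $Q_0=P$ and $Q_1=Q$. Fix any $g$ as in Lemma~\ref{lem-g}. By \eqref{error}, $\|u_f(\cdot,t)\|\le Cg(t)$. Let $L$ be either $Q_\eps$ or $P+\eps(Q-P)$. For small $|\eps|$, \eqref{uF} and \eqref{domin} give
\[
(\partial_t+L)u_f\ge(1-C|\eps|)gf\ge0 .
\]
Hence $k_L\le Ck_P$, by Lemma~\ref{lem-red}.

\medskip
\textbf{Step 2: lower bounds from \eqref{OS}.} For $\theta>0$ and $\alpha=\theta/(1+\theta)$, we claim that
\begin{equation}\label{convex}
k_P\le k_Q^{\alpha}\,k_{Q_{-\theta}}^{1-\alpha}.
\end{equation}
In case (II) this is the known log-convexity with respect to the potential \cite[Proposition 3.2]{GP}. In case (I), the expression
\[
\e^{-w}(\partial_t+Q_\theta)\e^w+|\nabla w-\theta X/2|^2
\]
is affine in $(w,\theta)$, so $\e^{-w}(\partial_t+Q_\theta)\e^w$ is concave in $(w,\theta)$. For nonzero $0\le v\in C_c^\infty(M)$, it follows that $(\e^{-tQ}v)^\alpha(\e^{-tQ_{-\theta}}v)^{1-\alpha}$ is a supersolution of $\partial_t+P$ with initial value $v$. By \eqref{minimal} it dominates $\e^{-tP}v$. Letting $v\to\delta_y$ gives \eqref{convex}.

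For small $\theta$, Step 1 gives $k_{Q_{-\theta}}\le Ck_P$, and then \eqref{convex} gives $k_P\le Ck_Q$. This holds for every local perturbation, and in particular for $P+\eps(Q-P)$. Thus (1) implies (2) and the last assertion of the theorem. Clearly (2) implies (3) and (4).

\medskip
\textbf{Step 3: (3) implies (1).} Since $V$ has one sign, Duhamel's formula on $M_j$ and monotone convergence give
\[
|k_{P-V}-k_P|(x,y,t)=\int_0^t\!\!\int_Mk_P(x,z,t-s)|V(z)|k_{P-V}(z,y,s)\dd z\dd s .
\]
So $\cN(V,\infty)<\infty$. Taking $x=y=x_0$ and using Lemma~\ref{lem-kappa}(1), we get $\int_1^{t-1}\kappa(s)\kappa(t-s)\dd s\le C\kappa(t)$ for $t\geq2$. Lemma~\ref{lem-kappa}(2) bounds the rest of the convolution.

\medskip
\textbf{Step 4: (4) implies (1).} Let $u_\pm=k_{P\mp V}(\cdot,x_0,\cdot)$, $w_\pm=\log u_\pm$, $h=w_+-w_-$ and $u=\sqrt{u_+u_-}$. Adding and subtracting the equations for $w_\pm$, we find, in the weak sense,
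\begin{gather}
(\partial_t+P)u=\tfrac14(A\nabla h\cdot\nabla h)\,u,\label{equ}\\
\partial_th-\diver(A\nabla h)+\big(b-\tilde b-A\nabla(w_++w_-)\big)\cdot\nabla h=2V.\label{eqh}
\end{gather}
Let $U\Subset M$ be a smooth connected neighborhood of $\supp V$. As $V$ is not constant in $U$, there is $\zeta\in C_c^\infty(U)$ with $\int\zeta=0$ and $\int\zeta V=1$. For integers $i\ge2$, let $Z_i=U\times(i,i+1)$. By (4) and Lemma~\ref{lem-kappa}, $u_\pm\asymp\kappa(i)$ on a slightly larger cylinder, uniformly in $i$. The Caccioppoli inequality then gives $\|\nabla w_\pm\|_{L^2(Z_i)}\le C$.

Test \eqref{eqh} with $\zeta(x)\vartheta(t-i)$, where $\vartheta\in C_c^\infty(0,1)$ has integral $1$. Since $\int\zeta=0$, the Poincar\'e inequality bounds $|\int\zeta h\dd x|$ by $C\|\nabla h\|_{L^2(U)}$. Therefore $2\le C\|\nabla h\|_{L^2(Z_i)}$, with $C$ independent of $i$. Now \eqref{equ} and \eqref{minimal}, applied from time $1$, give
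\[
C\kappa(t)\ge u(x_0,t)\ge c\sum_{2\le i\le t-2}\kappa(t-i)\kappa(i).
\]
Together with Lemma~\ref{lem-kappa}(2), this proves \eqref{OS}.\qed

\section{Proof of Theorem~\ref{thmB}}\label{sec-B}

\textbf{Step 1: sufficiency of $\beta=0$.} Let $Q$ be a subcritical local perturbation. By Theorem~\ref{thmA}, only the bound $k_Q\le Ck_P$ is needed. With $K$, $f$ and $\|\cdot\|$ as in Section~\ref{sec-A}, put
\[
\varphi:=G_Qf>0,\qquad F:=P\varphi=f+(P-Q)\varphi .
\]
Then $F\in L^p$ is supported in $K$, and $F$ is smooth in case (I). Moreover, $\varphi=G_PF$. Indeed, $\varphi_j=G_Q^{M_j}f$ equals $G_P^{M_j}(f+(P-Q)\varphi_j)$ by uniqueness for the Dirichlet problem, and $\|\varphi_j-\varphi\|\to0$.

Since $\beta=0$, the right side of \eqref{error} can be made as small as we wish: choose first $\rho$, then $\tau$, then $\eta$. We may thus write $u_F=g(t)(\varphi+\xi)$ with
\[
\|\xi(\cdot,t)\|<\min\{1/C_0,\ \textstyle\min_K\varphi\}\qquad(t\in\R).
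\]
Then $u_F>0$ on $K\times\R$. By \eqref{uF} and \eqref{domin},
\[
(\partial_t+Q)u_F=g\,\big(F+(Q-P)(\varphi+\xi)\big)=g\,\big(f+(Q-P)\xi\big)\ge0 .
\]

It remains to check that $u_F=u_{F_+}-u_{F_-}$ is nonnegative outside $K$. Let $v_j$ solve $(\partial_t+P)v_j=gF_-$ in $M_j\times(-j,\infty)$, with zero initial and lateral data. On $K$ we have $v_j\le u_{F_-}\le u_{F_+}$. By the maximum principle, $v_j\le u_{F_+}$ also in $M_j\setminus K$. Since $v_j\uparrow u_{F_-}$, we get $u_F\ge0$. Lemma~\ref{lem-red} now gives $k_Q\le Ck_P$.

\medskip
The converse in (1) follows from (2), which we now prove. Let $K=\supp V$.

\medskip
\textbf{Step 2: the form of $E(V)$.} If $\beta=\infty$, then $E(V)=\{0\}$ by Theorem~\ref{thmA}. Let $\beta<\infty$. The same theorem gives $k_P\le C_\eps k_{P-\eps V}$ for every $\eps$, and equivalence for small $|\eps|$. Since $k_{P-\eps V}$ increases with $\eps$, the set $E(V)$ is a half-line with a right endpoint $\eps_*>0$. Equivalence preserves subcriticality, so $E(V)\subset(-\infty,\eps_c)$.

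If $\eps\in E(V)$, then $P-\eps V$ inherits the standing assumption, \eqref{OS}, and the admissibility of $V$. Theorem~\ref{thmA} for this operator shows that $\eps$ is an interior point of $E(V)$. Hence $E(V)=(-\infty,\eps_*)$.

\medskip
\textbf{Step 3: the upper bound in \eqref{gap}.} Let $1/\eps>1/\eps_c+a_+\beta$. Choose $a>a_+$ and $\rho>\beta$ with $1/\eps>1/\eps_c+a\rho$. Choose $\tau$ such that $\beta_\tau<\rho$ and $S(s)\psi\le a\kappa(s)\psi$ for $s\ge\tau$. For small $\eta$, we have on $K\times\R$
\[
u_{V\psi}\le\big(\e^{\eta\tau}/\eps_c+a\rho\big)g\psi\le g\psi/\eps .
\]
So $(\partial_t+P-\eps V)u_{V\psi}=V(g\psi-\eps u_{V\psi})\ge0$, and $\eps\in E(V)$ by Lemma~\ref{lem-red}.

\medskip
\textbf{Step 4: the lower bound in \eqref{gap}.} Let $0<\eps<\eps_*$. By the Neumann series, on $K$ we have
\begin{equation}\label{dyson}
\sum_{n\ge1}\eps^{n-1}S^{*n}(t)\psi=\e^{-t(P-\eps V)}(V\psi)\le C\kappa(t)\psi\qquad(t\ge1).
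\end{equation}
Fix $0<a<a_-$ and $0<\gamma<1/\eps_c$. Choose $\tau\geq1$ such that
\[
\int_0^\tau S(s)\psi\dd s\ge\gamma\psi,\qquad S(s)\psi\ge a\kappa(s)\psi\quad(s\ge\tau).
\]
Let $1\le j\le n$ and $t\ge1$. The integral of $S^{*n}\psi$ over $[t,t+n\tau+1]$ is an integral of $S(s_1)\cdots S(s_n)\psi$. Keep only the part where exactly $j$ of the $s_i$ are at least $\tau$, and the sum of these $j$ variables lies in $[t,t+1]$. Integrate the other variables first. By positivity, \eqref{dyson} and \eqref{H}, for every $\eta>0$,
\begin{equation}\label{binom}
\eps^n\binom nj\gamma^{n-j}a^j\int_t^{t+1}\kappa_\tau^{*j}\le C\int_t^{t+n\tau+1}\kappa\le C\e^{\eta n}\kappa(t),
\end{equation}
with $C$ independent of $n$, $j$, $t$.

By Lemma~\ref{lem-kappa}(2), $\kappa_\tau(\cdot+s)\ge c\kappa_\tau$ for $0\le s\le1$. Applying this to one factor gives $\int_t^{t+1}\kappa_\tau^{*j}\ge c\kappa_\tau^{*j}(t)$. By \eqref{OS},
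\[
\beta^j\le m_j(\tau)\le C\sup_{t\ge1}\kappa_\tau^{*j}(t)/\kappa(t).
\]
Hence \eqref{binom} yields $\eps^n\binom nj\gamma^{n-j}(a\beta)^j\le C\e^{\eta n}$. This also holds for $j=0$, since $\eps\gamma<1$. Summing over $j$ and letting $n\to\infty$, we get $\eps(\gamma+a\beta)\le\e^\eta$. Finally, let $\eta\to0$, $\gamma\to1/\eps_c$, $a\to a_-$ and $\eps\to\eps_*$.\qed

\section{The symmetric case and the proof of Theorem~\ref{thmC}}\label{sec-C}

Put $q_t(s):=\kappa(t-s)/\kappa(t)$. The following lemma does not require symmetry.

\begin{lemma}\label{lem-J}
If \eqref{OS} holds, then for $\tau\ge1$ and $0<\delta<1$,
\[
\beta_\tau\le J(\tau,\delta):=\sup_{t>\tau/\delta}\int_\tau^{\delta t}\kappa(s)q_t(s)\dd s .
\]
\end{lemma}

\begin{proof}
If $s_1+\dots+s_n\le t$, then at least $n-1/\delta$ of the $s_i$ are at most $\delta t$. By symmetry in the $s_i$,
\[
(n-1/\delta)(\kappa_\tau^{*n}*\kappa)(t)\le n\int_0^{\delta t}\kappa_\tau(s)\,(\kappa_\tau^{*(n-1)}*\kappa)(t-s)\dd s .
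\]
Thus $(n-1/\delta)m_n(\tau)\le nJ(\tau,\delta)m_{n-1}(\tau)$.
\end{proof}

For symmetric $P$, the spectral theorem shows that $\kappa$ is nonincreasing and log-convex on $[1,\infty)$. As long as the arguments of $\kappa$ are at least $1$, it follows that $q_t(s)\geq1$, that $q_t(s)$ is nonincreasing in $t$, and that
\begin{equation}\label{super}
q_t(s_1+\dots+s_n)\ge q_t(s_1)\cdots q_t(s_n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmC}]
\textbf{Step 1: formula \eqref{beta}.} Let
\[
I(\tau,\delta)=\limsup_{t\to\infty}\int_\tau^{\delta t}\kappa(s)q_t(s)\dd s .
\]
By monotonicity, the right side of \eqref{beta} equals $\beta':=\inf_{\tau,\delta}I(\tau,\delta)$.

Suppose that $I(\tau,\delta)<\infty$ for some $\tau\ge1$ and $\delta\le1/2$. The function $s\mapsto\kappa(s)q_t(s)$ is convex on $[1,t-1]$ and symmetric about $t/2$, so it is nonincreasing on $[1,t/2]$. For large $t$, its integral over $[\tau,t/2]$ is therefore at most $1/\delta$ times its integral over $[\tau,\delta t]$. With Lemma~\ref{lem-kappa}(2), this gives \eqref{OS}. So $\beta=\infty$ implies $\beta'=\infty$.

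Now assume \eqref{OS}. Since $\lim_{\delta'\to0}J(\tau,\delta')\le I(\tau,\delta)$, Lemma~\ref{lem-J} gives $\beta\le\beta'$. Conversely, restrict the integral defining $(\kappa_\tau^{*n}*\kappa)(t)$ to $s_i\le t/(2n)$ and use \eqref{super}. This gives $m_n(\tau)\ge I(\tau,1/(2n))^n\ge(\beta')^n$, so $\beta\geq\beta'$.

\medskip
\textbf{Step 2: equivalence implies $\Lambda(V)<1$.} Let $\Gamma_{t,\delta}=\int_0^{\delta t}q_t(s)S(s)\dd s$, and suppose that $k_{P-V}\asymp k_P$. For $\delta=1/(2n)$ and $t\ge2$, the Neumann series, Lemma~\ref{lem-kappa}(1) and \eqref{super} give
\begin{align*}
C\kappa(t)\ge S^{*(n+1)}(t)\one
&\ge\int_{[0,\delta t]^n}S(s_1)\cdots S(s_n)\,S\big(t-\textstyle\sum_is_i\big)\one\dd s\\
&\ge c\kappa(t)\,\Gamma_{t,\delta}^n\one .
\end{align*}
Hence $\Lambda(V)^n\le C/c$ for every $n$, so $\Lambda(V)\le1$. Since $E(V)$ is open, the same applies to $(1+\eps)V$ for small $\eps>0$. Thus $\Lambda(V)<1$.

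\medskip
\textbf{Step 3: a weight for the short time increments.} Conversely, let $\Lambda(V)<1$. Since $\Gamma_{t,\delta}\one\ge c\int_1^{\delta t}\kappa q_t$, Step 1 shows that \eqref{OS} holds. Choose $\theta<1$, $\delta_0\le1/4$ and $m_0$ such that $\delta_02^{m_0}\ge2$ and
\[
r_m:=\spr\Gamma_{2^m,\delta_0}\le\theta\qquad(m\ge m_0).
\]
Let $\psi_m>0$ be a corresponding Krein--Rutman eigenfunction, with $\min_K\psi_m=1$.

We claim that $\psi_m\le C_1$, uniformly in $m$. Note that $r_m\ge r:=\min_K\int_1^2S(s)\one\dd s>0$. By \eqref{smoothing} and Lemma~\ref{lem-kappa}(2), there is $s_*\in(0,1)$ such that the part $s<s_*$ of $\Gamma_{2^m,\delta_0}$ has norm at most $r/2$ for all $m$. By Lemma~\ref{lem-kappa}(1), the remaining part maps $\psi_m$ to a function $v_m$ with $\max v_m\le C\min v_m\le Cr_m$. So $r_m\max\psi_m\le\frac12r_m\max\psi_m+Cr_m$, which proves the claim.

Define $\Psi:[0,\infty)\to C(K)$ by $\Psi(2^{m+1})=\psi_m$ for $m\ge m_0$, by linear interpolation between these times, and by $\Psi=\psi_{m_0}$ on $[0,2^{m_0+1}]$. Then $1\le\Psi\le C_1$ and $\|\Psi'(t)\|\le2C_1/t$. Let $\delta\le\delta_0/4$. It follows that
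\[
\Psi(t-s)\le(1+4C_1\delta)\Psi(t)\qquad(0\le s\le\delta t).
\]
For $2^m\le t\le2^{m+2}$ we have $\Gamma_{t,\delta}\le\Gamma_{2^m,\delta_0}$, by the monotonicity of $q_t$. Hence $\Gamma_{t,\delta}\Psi(t)\le\theta\Psi(t)$ for $t\ge2^{m_0+1}$. If $\delta$ is small, this also holds for smaller $t$, by \eqref{smoothing}. Fix such a $\delta$ with $\theta_1:=\theta(1+4C_1\delta)<1$.

On functions $v:[0,\infty)\to C(K)$, with the norm $\sup|v|/(\kappa\Psi)$, consider
\[
(\cK v)(t):=\int_0^tS(s)v(t-s)\dd s .
\]
Write $\cK=\cK_0+\cK_1$, according to whether $s\le\delta t$ or $s>\delta t$. We have shown that $\|\cK_0\|\le\theta_1$. Let $\sigma(s)=\|S(s)\|$. By \eqref{smoothing}, Lemma~\ref{lem-kappa} and \eqref{OS}, we have $\sigma*\kappa\le C_2\kappa$. So $\|\cK_1\|\le C_3:=C_1C_2$.

\medskip
\textbf{Step 4: long increments are rare.} We show that $\sum_n\cK^n(\kappa\one)\le C\kappa$. We have
\[
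\cK^n(\kappa\one)(t)=\int\kappa(s_0)\,S(s_n)\cdots S(s_1)\one\dd s_1\cdots\mathrm ds_n,
\]
where the integral is over $s_i\ge0$ with $s_0+\dots+s_n=t$. Let $\nu$ be the number of indices $j\ge1$ with $s_j>\delta(s_0+\dots+s_j)$. It counts the factors $\cK_1$ in the expansion of $(\cK_0+\cK_1)^n$.

Choose $z\in(0,1)$ and then $\gamma>0$ such that $\theta_2:=z^{-\gamma}(\theta_1+zC_3)<1$. The part of the integral where $\nu\le\gamma n$ has norm at most
\[
\sum_{i\le\gamma n}\binom ni\theta_1^{n-i}C_3^i\le\theta_2^n .
\]
The part where $\nu>\gamma n$ is bounded pointwise by
\begin{equation}\label{rare}
\int\one_{\{\nu>\gamma n\}}\,\kappa(s_0)\sigma(s_1)\cdots\sigma(s_n)\dd s_1\cdots\mathrm ds_n .
\end{equation}
In this scalar integral we may average the indicator over a uniformly random permutation of $s_1,\dots,s_n$. Reveal the entries in the order $n,n-1,\dots,1$. Given the entries after position $j$, the sum $s_0+\dots+s_j$ is known, and fewer than $1/\delta$ of the remaining $j$ entries exceed $\delta$ times this sum. So position $j$ is counted in $\nu$ with conditional probability at most $1/(\delta j)$. For $L>1$, the mean of $L^\nu$ is therefore at most
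\[
\prod_{j=1}^n\Big(1+\frac L{\delta j}\Big)\le(\e n)^{L/\delta}.
\]
Thus \eqref{rare} is at most $L^{-\gamma n}(\e n)^{L/\delta}C_2^n\kappa(t)$. This is summable once $L^\gamma>C_2$, so $\sum_n\cK^n(\kappa\one)\le C\kappa$.

Finally, take a nonzero $0\le\chi\in C_c(M)$. On $K$ we have $\e^{-tP}\chi\le C\kappa(t)$ for all $t\ge0$. The Neumann series then gives $\e^{-t(P-V)}\chi\le C\kappa(t)$ on $K$. By Lemma~\ref{lem-red}, $k_P\le k_{P-V}\le Ck_P$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) We have $q_t(s)\le C$ for $s\le t/2$. This gives \eqref{OS}, and Lemma~\ref{lem-J} gives $\beta_\tau\le J(\tau,1/2)\le C\int_\tau^\infty\kappa\to0$.

(2) Fix $L\ge2$ with $c_1L^\gamma/(L-1)\le c_2/2$. For large $s$ and $t\ge Ls$, log-convexity gives
\[
q_t(s)\le\big(\kappa(s)/\kappa(Ls)\big)^{1/(L-1)}\le\exp(c_2s^\gamma/2).
\]
So for small $\delta$ the integrand in \eqref{beta} is at most $\exp(-c_2s^\gamma/2)$, and $\beta=0$.
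\end{proof}

\section{Counterexamples and the proof of Theorem~\ref{thmD}}\label{sec-D}

\begin{proof}[Proof of part (1)]
Take smooth functions $0\le\zeta_n\le1$, equal to $1$ on $[0,n]$ and supported in $[-1,n+1]$, with each derivative bounded uniformly in $n$. For a rapidly increasing sequence $R_n\geq4$, put
\[
v(r)=1-\sum_{n\ge n_0}\zeta_n(r-R_n).
\]
We require that the summands have disjoint supports and that $\int_0^rv\ge r/2$ for all $r$. Consider on $\R^N$ either of the operators
\[
P=-\Delta+v(|x|),\qquad P=-\Delta_{\mathfrak g}\ \text{ with }\ \mathfrak g=\mathrm dr^2+\sinh^2\Big(\int_0^rv\Big)\,\mathfrak g_{\mathbb S^{N-1}},
\]
and let $x_0=0$. The first is subcritical because $v\ge0$ and $v\ne0$. The metric $\mathfrak g$ is complete and has bounded geometry: it consists of hyperbolic regions and cylinders of length $n$, joined over unit intervals. Its Laplacian is subcritical because $\int_1^\infty\sinh^{1-N}(r/2)\dd r<\infty$.

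In both cases, the shell $\{R_n+n/2<r<R_n+n\}$ supports a radial function with Rayleigh quotient at most $C_N/n^2$. Hence $\lambda_0(P)=\lambda_0(P+V)=0$ for every $0\le V\in C_c^\infty$. Fix $n_0$ with $C_N/n_0^2<1/4$.

We choose the $R_n$ inductively. Let $P_n$ be the operator obtained by stopping the sum at $n$. Its essential spectrum begins at $1$ in the first case and at $(N-1)^2/4$ in the second. So $\lambda_0(P_n)$ is an eigenvalue, and $\e^{\lambda_0(P_n)t}k_{P_n}(0,0,t)$ has a positive limit. Consequently
\[
Y(P_n,t):=\int_1^{t-1}\frac{k_{P_n}(0,0,s)\,k_{P_n}(0,0,t-s)}{k_{P_n}(0,0,t)}\dd s\longrightarrow\infty\qquad(t\to\infty).
\]
Choose $t_n$ with $Y(P_n,t_n)>n$.

The operators $P$ and $P_n$ agree in the ball $B$ of radius $R_{n+1}-2$. Let $L$ be either of them. For $|z|\ge2$, the function $k_L(z,\cdot,\cdot)$, extended by zero to $t\le0$, solves a fixed equation in the unit ball and has mass at most $1$. So $k_L(z,0,s)\le C$ for all $s$, with $C$ independent of the sequence $\{R_j\}$. By the strong Markov property,
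\[
0\le k_L(0,0,s)-k_{P_n}^B(0,0,s)\le C\pi_n\qquad(s\le t_n).
\]
Here $\pi_n$ is the probability that the Brownian motion of the metric of $P_n$ leaves $B$ by time $t_n$. That metric is stochastically complete, so $\pi_n\to0$ as $R_{n+1}\to\infty$. We can therefore choose $R_{n+1}$ such that $Y(P,t_n)>n$, whatever the later choices are.

Then \eqref{OS} fails. By Theorem~\ref{thmA}, $k_{P+V}\not\asymp k_P$.
\end{proof}

For the other two parts we prescribe $\kappa$. Write $\hat\mu(t)=\int\e^{-\lambda t}\dd\mu(\lambda)$.

\begin{lemma}\label{lem-GL}
Let $\mu$ be a finite positive measure on $[0,1]$ with $0\in\supp\mu$. There is a smooth operator $P=-\Delta+W$ on $(0,\infty)\times\mathbb T^{N-1}$ such that $\lambda_0(P)=0$ and $\kappa(t)/\hat\mu(t)$ has a finite positive limit as $t\to\infty$.
\end{lemma}

\begin{proof}
The flat torus contributes a factor with a positive limit, so we may take $N=1$. We use the following case of the Gelfand--Levitan theorem \cite{GL,LG}. Let $\varrho$ be the sum of $\pi^{-1}\sqrt{(\lambda-1)_+}\dd\lambda$ and a finite positive measure with compact support. Then there is a real $W\in C^\infty[0,\infty)$ such that
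\[
\int_0^\infty|f|^2\dd x=\int\Big|\int_0^\infty f(x)\phi(x,\lambda)\dd x\Big|^2\dd\varrho(\lambda)
\]
for all $f\in L^2$ with bounded support. Here $-\phi''+W\phi=\lambda\phi$, $\phi(0,\lambda)=0$ and $\phi'(0,\lambda)=1$.

Take $\mu$ as the added measure. Since $\supp\varrho\subset[0,\infty)$, the operator $P$ is nonnegative on $C_c^\infty(0,\infty)$. It is therefore in the limit point case at infinity \cite{Ha}, and $\varrho$ is the spectral measure of its Dirichlet realization. Thus $\lambda_0(P)=0$ and
\[
\kappa(t)=\int\e^{-\lambda t}\phi(x_0,\lambda)^2\dd\mu(\lambda)+O(\e^{-t}).
\]
As $0\in\supp\mu$, we get $\kappa(t)/\hat\mu(t)\to\phi(x_0,0)^2$. This is positive by Sturm's oscillation theorem.
\end{proof}

\begin{proof}[Proof of parts (2) and (3)]
Let $\Phi(t)=\int_0^1\lambda\e^{-\lambda t}\dd\lambda$ for $t\ge0$. This function is decreasing, $\Phi\le1/2$, $\Phi\asymp(1+t)^{-2}$ and $\int_0^\infty\Phi=1$. Also $\Phi*\Phi\le C\Phi$, and $\Phi(t-s)\le\e^s\Phi(t)$ for $0\le s\le t$.

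In both parts we apply Lemma~\ref{lem-GL} with $\hat\mu=\sum_{n\ge1}f_n$. The terms depend on numbers $\lambda_1\le1/2$ and $\lambda_{n+1}\le\lambda_n/4$, chosen inductively. Put $a_n=2^{-n}\lambda_n$. We shall have $\int f_n\le2^{1-n}$, so $P$ is subcritical.

(2) Let $f_n(t)=a_n\e^{-\lambda_nt}\Phi(a_nt)$. Then $f_n*f_n\le Cf_n$, uniformly in $n$. For $m<n$,
\[
(f_m*f_n)(t)\le f_n(t)\int_0^\infty\frac{a_m}2\,\e^{-(\lambda_m-\lambda_n-a_n)s}\dd s\le2^{-m}f_n(t).
\]
Summation gives \eqref{OS}, so $\beta<\infty$.

Given $\lambda_1,\dots,\lambda_n$, choose $t_n\ge n/a_n$ with $\sum_{m<n}f_m(t_n)\le f_n(t_n)$, and then choose $\lambda_{n+1}\le f_n(t_n)$. This ensures $\hat\mu(t_n)\le3f_n(t_n)$. For fixed $\delta$ and $n\to\infty$,
\[
\int_{1/\delta}^{\delta t_n}\frac{\hat\mu(s)\hat\mu(t_n-s)}{\hat\mu(t_n)}\dd s\ge\frac13\int_{1/\delta}^{\delta t_n}a_n\Phi(a_ns)\dd s\longrightarrow\frac13 .
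\]
Since $\kappa\asymp\hat\mu$, formula \eqref{beta} gives $\beta>0$.

(3) Let $f_n(t)=a_nF_n(\lambda_nt)$, where $F_n(t)=\e^{-t}+\e^{-4^n}\Phi(t)$. The ratio $F_n(t/2)/F_n(t)$ is at most $2$ for $t\le1$, and at most some $D_n$ for all $t$. Take $\lambda_n$ so small that $\omega(t)\ge2D_n$ for $t\ge1/\lambda_n$. Then $\hat\mu(t/2)\le\max\{2,\omega(t)/2\}\hat\mu(t)$, so $\kappa(t/2)\le\omega(t)\kappa(t)$ for large $t$.

Put $t_n=4^n/\lambda_n$ and $b_n=a_n\e^{-4^n}$. With $\lambda_1,\dots,\lambda_{n-1}$ fixed, $\sum_{m<n}f_m(t_n)=O(\lambda_n^2)$ as $\lambda_n\to0$. We can thus arrange that this sum is at most $b_n$, and then that $\sum_{m>n}f_m\le b_n$. It follows that
\[
\hat\mu(t_n)\le4b_n,\qquad(\hat\mu*\hat\mu)(t_n)\ge a_n^2t_n\e^{-4^n}=2^nb_n .
\]
So \eqref{OS} fails.
\end{proof}

\section{Small perturbations and the proof of Theorem~\ref{thmE}}\label{sec-E}

Let $W=V\one_{M\setminus M_{n+1}}$ and $V_0=V-W$. By Lemma~\ref{lem-loc}(2) with $U=M_n^*$, we can fix $n$ such that $\cN(W,\infty)\le1/3$. By Proposition~\ref{prop-short}, $V_0$ is admissible and $k_{P-W}\asymp k_P$.

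(1) Theorem~\ref{thmA} gives $k_{P+|V_0|}\asymp k_P$. Step 3 of its proof then gives $\cN(V_0,\infty)<\infty$. Hence $\cN(\eps V,\infty)\le1/3$ for small $|\eps|$, and Proposition~\ref{prop-short}(2) applies. For $V\ge0$, equivalence at one positive coupling constant implies equivalence at all smaller ones \cite[Lemma 3.7]{GP}.

(2) The operator $P-W$ inherits the standing assumption, the condition $\beta=0$, and the admissibility of $V_0$. If $P-V=(P-W)-V_0$ is subcritical, Theorem~\ref{thmB} gives $k_{P-V}\asymp k_{P-W}\asymp k_P$. The converse follows by integration in $t$.\qed

\section{Concluding remarks}\label{sec-end}

\subsection{Nonsymmetric operators}
The hypothesis of the next proposition holds whenever the parabolic Harnack inequality is uniform at unit scale. This includes all uniformly elliptic operators with bounded coefficients on $\R^N$, or on a manifold of bounded geometry. The proof adapts the binomial argument used in ratio limit theorems for Markov chains; compare \cite{KO}.

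\begin{proposition}\label{prop-H}
If $\lambda_0(P)=0$ and $k_P(x,y,1)\le Ck_P(x,y,2)$ for all $x,y\in M$, then \eqref{H} holds.
\end{proposition}

\begin{proof}
Let $T=\e^{-P}$, and choose $\alpha\in(0,1)$ such that $R=T^2-\alpha T$ has a nonnegative kernel. Let $u>0$ solve $Pu=0$. Then $T^2u\le Tu\le u$, so
\[
(R+\alpha zT)u\le(1-\alpha+\alpha z)u\qquad(0\le z\le1).
\]
For $1\le r\le3$ let $v=k_P(\cdot,x_0,r)$. The Harnack inequality for $P^\star$ gives $v\le C\e^{-(r+1)P}u\le Cu$. Put $t=2n+r$ and $y_j=\binom nj\big((\alpha T)^jR^{n-j}v\big)(x_0)\geq0$. Then
\[
\sum_jy_j=\kappa(t),\qquad\sum_j\frac jn\,y_j=\alpha\kappa(t-1),\qquad\sum_jz^jy_j\le C(1-\alpha+\alpha z)^n .
\]
Given $0<\alpha'<\alpha$, choose $z<1$ with $z^{-\alpha'}(1-\alpha+\alpha z)<1$. The terms with $j\le\alpha'n$ then have an exponentially small sum, which is $o(\kappa(t))$ by \eqref{rate}. So $\alpha\kappa(t-1)\ge(\alpha'-o(1))\kappa(t)$, and therefore $\limsup_{t\to\infty}\kappa(t)/\kappa(t-1)\le1$. This gives \eqref{H} for integer $s$. For general $s$, use the Harnack bound $\kappa(t+s)\le C\kappa(t+\lceil s\rceil+1)$.
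\end{proof}

\subsection{The ratio of a subcritical and a critical heat kernel}
Conjecture 1 of \cite{FKP}, repeated in \cite[Subsection 7.3]{GP}, asserts that $k_{P_+}/k_{P_0}\to0$ as $t\to\infty$, whenever $P_+$ is subcritical and $P_0$ is critical on the same manifold. Lemma~\ref{lem-GL} shows that this fails unless some further hypothesis is imposed.

Take $\mu=\sum_n\lambda_n\delta_{\lambda_n}$, with $\lambda_1=1/2$ and $\lambda_{n+1}=\e^{-1/\lambda_n}$. Since $\int_0^\infty\hat\mu=\infty$, the resulting operator $P_0$ on $(0,\infty)$ is critical. At $t_n=\lambda_n^{-2}$ we have $\hat\mu(t_n)\le3\exp(-\sqrt{t_n})$. The operator $P_+=-\mathrm d^2/\mathrm dx^2$ on $(0,\infty)$ is subcritical, and $k_{P_+}(x_0,x_0,t)\asymp t^{-3/2}$ for $t\geq1$. So the ratio at $(x_0,x_0,t_n)$ tends to infinity.

\subsection{Open problems}
Two cases are not settled here.
\begin{enumerate}
\item We have no criterion for nonsymmetric operators that violate \eqref{H}. We do not know whether the heat kernel at one point determines stability for them.
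\item When $\beta=\infty$, particular perturbations still preserve the heat kernel up to equivalence. An example is $Q=h^{-1}Ph$, with $h>0$ smooth and equal to $1$ off a compact set. We have not classified these exceptional perturbations.
\end{enumerate}

\end{document}
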